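# Computing lattice free energies in subpolynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamarnik and Katz used strong spatial mixing to compute the free energy of the hard-core and monomer–dimer models on $\mathbb Z^d$ to accuracy $\varepsilon$ in time $(1/\varepsilon)^{O(1)}$. We show that deterministic time
$$\exp\big(O((\log 1/\varepsilon)^{1-1/d})\big)=(1/\varepsilon)^{o(1)}$$
suffices for every strongly mixing finite-range model, in every dimension $d\ge2$. The same bound holds for the surface pressure. In particular, $n$ digits of the hard-square entropy constant can be computed in time $2^{O(\sqrt n)}$. For finite regions we obtain deterministic approximate counting in almost linear time. Conditional lower bounds show that the exponent $1-1/d$ is optimal.

## 1. Introduction

### 1.1 Previous results

Write $\varepsilon=2^{-n}$. Gamarnik and Katz [GK] computed the free energy and surface pressure in time $2^{O(n)}$ for the monomer–dimer model, and for the hard-core model below the tree threshold. Pavlov [Pa] obtained the same bound for hard squares by another method. For general models with strong spatial mixing, Marcus and Pavlov [MP] and Briceño [Br] obtained $2^{O(n^{d-1})}$. Adams, Briceño, Marcus and Pavlov [ABMP] obtained $2^{O(n)}$ for several planar models outside the uniqueness regime.

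For systems with $N$ sites, deterministic algorithms with running time $(N/\varepsilon)^{O(1)}$ are now known in great generality [We, PR, HPR, CFGZZ, YZ]. Under strong spatial mixing on lattices, the fastest known algorithms are randomized and subquadratic [AFFGW, CCLZ].

To our knowledge, all previously proved bounds for models such as hard squares are exponential in $n$. Subexponential bounds were known in dimension one, even for quantum chains [FFS]. In dimension two, Baxter's corner transfer matrix method is believed to produce $n$ series coefficients in time $2^{O(\sqrt n)}$, but this has not been proved [Ch].

### 1.2 Definitions

Fix $d\ge2$. Distances are in $\ell^\infty$, and $B(x,r)$ is the ball of radius $r$ about $x$.

A *spin system* of range $R$ on a set $V\subset\mathbb Z^d$ of $N$ sites consists of factors $w_x(\sigma)\ge0$, $x\in V$. Here $\sigma\in[q]^V$, and $w_x$ depends only on the spins in $B(x,R)$. Put
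$$w=\prod_x w_x,\qquad Z=\sum_\sigma w(\sigma),\qquad \mu=w/Z.$$
A *pinning* is an assignment of spins to a subset of $V$. It is *feasible* if it has positive probability. We write $\mu_v^\tau$ for the law of the spin at an unpinned site $v$, given a feasible pinning $\tau$.

The system is *$(A,\gamma,b)$-mixing*, with $\gamma,b>0$, if the following hold.

* **(M1)** If feasible pinnings $\tau,\tau'$ have the same domain and agree inside $B(v,r)$, then $|\mu_v^\tau(a)-\mu_v^{\tau'}(a)|\le Ae^{-\gamma r}$ for every spin $a$.
* **(M2)** Every nonzero probability $\mu^\tau_v(a)$ is at least $b$.

Condition (M1) is exponential strong spatial mixing. Condition (M2) is the usual marginal bound. It is automatic for a fixed model with positive weights, or with a safe symbol as assumed in [GK], or that is permissive [CFGZZ].

A *lattice model* is a finite list of nonnegative rational local factors together with all their translates. Each factor depends on a set of sites of diameter at most $R$. We call the model *strongly mixing* if

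* all factors are positive on some configuration $\sigma^*$ of period $p$ in each direction, and
* the systems on all boxes $\Lambda=\prod_i[0,L_i)$ are $(A,\gamma,b)$-mixing with common constants.

The boundary condition may be free or frozen to $\sigma^*$; fix either convention. The *free energy* is $P=\lim|\Lambda|^{-1}\log Z_\Lambda$.

### 1.3 Results

**Theorem 1.** For a strongly mixing lattice model there are $c>0$ and a polynomial $M$, of degree at most one in each variable, such that
$$\log Z_\Lambda=M(L_1,\dots,L_d)+O\big(|\Lambda|e^{-c\min_iL_i}\big)$$
whenever all $L_i$ are multiples of $p$. Every coefficient of $M$ can be computed to within $2^{-n}$ in deterministic time
$$\exp\big(O(n^{1-1/d})\big).$$
For fixed $d,q,R,\sigma^*,A,\gamma,b$, the weights may be part of the input, at the cost of a factor polynomial in their bit length.

The top coefficient of $M$ is $P$. The coefficients of degree $d-1$ are the surface pressures in the $d$ coordinate directions. The theorem applies to:

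* the hard-core model below the tree threshold [We], and on $\mathbb Z^2$ for $\lambda<2.538$ [SSŠY];
* the monomer–dimer model at every activity, in every dimension [BGKNT];
* the ferromagnetic Ising model at every $\beta<\beta_c$, in every dimension [DSS].

**Theorem 2.** Fix $d,q,R,A,\gamma,b$. Given an $(A,\gamma,b)$-mixing system on any $N$-site subset of $\mathbb Z^d$, a feasible configuration, and $0<\varepsilon\le\frac12$, one can compute $\log Z$ to within $\varepsilon$ in deterministic time
$$N\exp\big(O((\log(N/\varepsilon))^{1-1/d})\big)\,h^{O(1)}.$$
Here $h$ bounds the bit length of each weight and coordinate, and time is measured on a random-access machine.

No translation invariance is needed in Theorem 2. For $h=O(\log N)$ its running time is $N\cdot(N/\varepsilon)^{o(1)}$.

The next result does not assume spatial mixing. A *lattice gas* is a translation-invariant finite-range model with a distinguished spin $0$ and factors with values in $\mathbb Q[z]$. Every factor equals $1$ on the all-zero pattern, and every nonzero spin carries a one-site weight divisible by $z$. Its *formal pressure* $P(z)$ is the coefficientwise limit of $|\Lambda|^{-1}\log Z_\Lambda(z)$, with all spins outside $\Lambda$ equal to $0$.

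**Theorem 3.** The first $n$ coefficients of the formal pressure of a lattice gas can be computed exactly in time $\exp(O(n^{1-1/d}))$. If $P(z)$ extends holomorphically to a neighbourhood of $[0,z_0]$, with $z_0$ rational, then $P(z_0)$ can be computed to within $2^{-n}$ in time $\exp(O(n^{1-1/d}))$.

For $d=2$ this attains, by a different algorithm, the running time conjectured for corner transfer matrices. It also covers the Ising model at every temperature in a nonzero field, and at low temperature in zero field (Section 6).

**Theorem 4.** Let $d\ge2$.

(a) Assume the Exponential Time Hypothesis (ETH). For suitable fixed constants, the problem in Theorem 2 cannot be solved in time $(Nh)^{O(1)}\exp(o((\log(N/\varepsilon))^{1-1/d}))$.

(b) Suppose that for some $0<\delta<1-1/d$, the free energy in Theorem 1, with the weights as input, can always be computed in time $h^{O(1)}\exp(O(n^{1-1/d-\delta}))$. Then
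$$\mathrm{NTIME}(2^m)\subseteq \mathrm{DTIME}\big(2^{O(2^{(1-\delta)m})}\big).$$
If it can always be computed in time $h^{O(1)}\exp((\log n)^{O(1)})$, then $\mathrm{NEXP}=\mathrm{EXP}$.

The inclusion in (b) would be a power saving in the exponent over exhaustive search, an exponential-scale analogue of the failure of ETH.

The lower bounds concern the class of models, not any particular constant such as the hard-square entropy. The implied constants in our upper bounds are large, and we claim no new numerical values.

### 1.4 Method and credits

The upper bounds have two main steps.

First, we rewrite any mixing system *exactly* as a weakly interacting finite-range system of independent variables (Proposition 6). This supplies a convergent power series, to which Barvinok's truncation method [Ba] applies. That strong mixing implies analyticity goes back to Dobrushin and Shlosman [DS] and Olivieri and Picco [OP]. We need an exact finite-range form of this fact. Our construction is related to bounded-depth state preparation [BK] and to local correction of sequential samplers [FY].

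Second, we compute $k$ terms of the series in time $\exp(O(k^{1-1/d}))$ (Lemma 8). The idea of inclusion–exclusion over sparse cuts is due to Zbarsky [Zb] and Nederlof [Ne]. Combined with known zero-free regions, their methods would already give subexponential bounds for the two models of [GK], although we have not seen this noted. We apply the idea at all scales, which removes the logarithmic factors from the exponent and makes Theorem 2 tight.

## 2. An exact high-temperature form

Fix an $(A,\gamma,b)$-mixing system and a feasible configuration $\sigma^*$. Constants depend only on $d,q,R,A,\gamma,b$. Put $A'=A/b$, and choose an integer $r_0\ge1$ with $Ae^{-\gamma r_0}<b$.

**Lemma 5.**

(a) Let $r\ge r_0$. Suppose two feasible pinnings $\tau,\tau'$ leave $v$ unpinned and have the same restriction to $B(v,r)$, both in domain and in values. Then $\mu_v^\tau$ and $\mu_v^{\tau'}$ have the same support, and on that support
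$$|\log\mu_v^\tau-\log\mu_v^{\tau'}|\le A'e^{-\gamma r}.$$

(b) The union of two feasible pinnings whose domains are at distance greater than $r_0$ is feasible.

*Proof.* (a) Each marginal is an average of marginals in which all sites outside $B(v,r)$ are also pinned. By (M1), the two averages differ by at most $Ae^{-\gamma r}<b$. Now use (M2).

(b) Add the sites of the second pinning to the first one at a time. By (a), the presence of the first pinning does not change the set of values allowed at the next site. ∎

**Proposition 6.** There are constant integers $Q,\rho\ge1$ such that, with $\Delta=(4\rho+1)^d$ and $\omega$ uniform on $[Q]^V$,
$$Z=\Big(\prod_{x\in V}c_x\Big)\;\mathbb E\prod_{x\in V}\big(1+f_x(\omega)\big).\tag{1}$$
Here $c_x>0$, the function $f_x$ depends only on $\omega$ in $B(x,\rho)$, and
$$|f_x|\le\frac1{12\Delta^3}.\tag{2}$$
Each $c_x$, and the table of each $f_x$, can be computed with $O(1)$ arithmetic operations and comparisons.

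*Proof.* Let $r\ge\max(r_0,R)$ be a large constant integer, chosen at the end. Split $V$ into its $m=(r+1)^d$ residue classes modulo $r+1$. Order $V$ class by class, and put
$$S_v=\{u\in V:u<v\}\cap B(v,r).$$
Every site of $S_v$ lies in a class strictly earlier than that of $v$.

*Step 1: local conditional laws.* Let $\tau$ be a feasible pinning of $S_v$. Extend it by $\sigma^*$ on $V\setminus B(v,2r)$. The extension is feasible by Lemma 5(b), and the resulting marginal at $v$ is a ratio of sums of bounded size.

Take $Q\ge(2/b)e^{\gamma r}$. Round this marginal to a probability vector $\pi_v(\cdot\mid\tau)$ with entries in $Q^{-1}\mathbb Z$. Keep its zero entries zero, and change each other entry by at most $1/Q$. By (M2), the logarithm of each nonzero entry changes by at most $e^{-\gamma r}$.

For a feasible configuration $\sigma$, write
$$\mu_v(\sigma)=\mu_v^{\sigma_{<v}}(\sigma_v),\qquad \pi_v(\sigma)=\pi_v(\sigma_v\mid\sigma_{S_v}).$$
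By Lemma 5(a), the laws $\mu_v^{\sigma_{<v}}$ and $\pi_v(\cdot\mid\sigma_{S_v})$ have the same support, and
$$|\log\mu_v(\sigma)-\log\pi_v(\sigma)|\le(A'+1)e^{-\gamma r}.\tag{3}$$

*Step 2: a sampler of bounded range.* Visit the sites in order, and use $\omega_v$ to draw $\sigma_v$ from $\pi_v(\cdot\mid\sigma_{S_v})$. Call the result $\sigma(\omega)$. Since the supports agree, every prefix produced is feasible, and every feasible $\sigma$ is produced with probability $\prod_v\pi_v(\sigma)>0$. Therefore
$$Z=\mathbb E\,G(\omega),\qquad G=\prod_xg_x,\qquad g_x(\omega)=\frac{w_x(\sigma(\omega))}{\pi_x(\sigma(\omega))}>0.$$

Put $\ell=mr$. A chain of dependencies passes through strictly decreasing classes. So $\sigma_v(\omega)$ depends only on $\omega$ in $B(v,\ell-r)$, and $g_x$ depends only on $\omega$ in $B(x,\ell)$.

*Step 3: each coordinate has little influence on $G$.* The chain rule $w(\sigma)=Z\prod_v\mu_v(\sigma)$ gives a second formula,
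$$G(\omega)=Z\prod_v\frac{\mu_v(\sigma(\omega))}{\pi_v(\sigma(\omega))}.$$
Suppose $\omega,\omega'$ differ only at $y$. Then $\sigma=\sigma(\omega)$ and $\sigma'=\sigma(\omega')$ agree outside $B(y,\ell-r)$.

For $v\in B(y,\ell)$, apply (3) to both configurations. If $v$ is at distance $\ell+j$ from $y$, with $j\ge1$, then $\sigma$ and $\sigma'$ agree on $B(v,r+j-1)$. In that case $\pi_v(\sigma)=\pi_v(\sigma')$, and Lemma 5(a) compares $\mu_v(\sigma)$ with $\mu_v(\sigma')$. Hence
$$\Big|\log\frac{G(\omega)}{G(\omega')}\Big|\le2(A'+1)(2\ell+1)^de^{-\gamma r}+\sum_{j\ge1}(2\ell+2j+1)^dA'e^{-\gamma(r+j-1)}\le C\ell^de^{-\gamma r},\tag{4}$$
where $C$ does not depend on $r$.

*Step 4: telescoping.* Let $\omega^{\le x}$ agree with $\omega$ on the sites $u\le x$ and equal $1$ elsewhere. Define $\omega^{<x}$ similarly. Set $c_x=g_x(1,\dots,1)$ and
$$1+f_x(\omega)=\frac{G(\omega^{\le x})}{G(\omega^{<x})}=\prod_{y\in V\cap B(x,\ell)}\frac{g_y(\omega^{\le x})}{g_y(\omega^{<x})}.$$
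The first expression telescopes, which gives (1). The second shows that $f_x$ has range $\rho=2\ell$ and can be computed locally.

By (4), $|f_x|\le\exp(C\ell^de^{-\gamma r})-1$. Both $\ell$ and $\Delta$ are polynomial in $r$, so (2) holds for a sufficiently large constant $r$. ∎

For $U\subseteq V$ define
$$\Xi_U(z)=\mathbb E\prod_{x\in U}(1+zf_x).$$
Call two sites *adjacent* if their distance is at most $2\rho$. The next lemma is a standard polymer estimate. It uses only the locality of the $f_x$ and (2), and the $f_x$ may be complex.

**Lemma 7.** For $|z|\le2$ we have $\Xi_U(z)\ne0$. The branch of the logarithm vanishing at $z=0$ satisfies $|\log\Xi_U(z)|\le|U|$.

*Proof.* It suffices to prove, by induction on $|U|$, that
$$|\Xi_U/\Xi_{U\setminus x}-1|\le 1/(2\Delta)\qquad(x\in U).$$
Expand the product over subsets of $U$, and group the subsets containing $x$ by the connected component $\Gamma$ of $x$. Let $\bar\Gamma$ consist of $\Gamma$ and the sites adjacent to it. Independence gives
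$$\Xi_U=\Xi_{U\setminus x}+\sum_{\Gamma\ni x}z^{|\Gamma|}\,\mathbb E\Big[\prod_{y\in\Gamma}f_y\Big]\,\Xi_{U\setminus\bar\Gamma}.$$
Since $|\bar\Gamma|\le\Delta|\Gamma|$, the induction hypothesis gives
$$|\Xi_{U\setminus\bar\Gamma}/\Xi_{U\setminus x}|\le\big(1-\tfrac1{2\Delta}\big)^{-\Delta|\Gamma|}\le2^{|\Gamma|}.$$
At most $\Delta^{2j}$ connected sets of size $j$ contain $x$, as one sees by walking around a spanning tree. Hence
$$|\Xi_U/\Xi_{U\setminus x}-1|\le\sum_{j\ge1}(3\Delta)^{-j}\le 1/(2\Delta).\qquad∎$$

## 3. Contracting sparse networks

A *network* on a box $\Lambda$ assigns to each site $x$ a function $T_x$ of the labels on the nearest-neighbour edges of $\Lambda$ at $x$. Labels lie in $\{0,\dots,Q'-1\}$, and values lie in a commutative ring. The *value* of the network is $\sum_\eta\prod_xT_x(\eta)$, summed over all edge labellings $\eta$.

**Lemma 8.** Fix $d\ge2$ and $Q'$. Suppose all sides of $\Lambda$ are at most $\ell$, and $\prod_xT_x(\eta)=0$ whenever $\eta$ has more than $K\ge1$ nonzero labels. Then the value can be computed with
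$$\exp\big(O(K^{1-1/d}+\log^2\ell)\big)$$
ring operations and bookkeeping steps.

*Proof.* Let $X$ be a sub-box with longest side $s\ge2$, and fix a direction in which its side is $s$. *Cut $j$* is the set of edges of $X$ between layers $j$ and $j+1$ in that direction. Let $H$ be the set of integers in $[s/3,2s/3]$, so that $|H|\ge s/5$.

Call a labelling of a cut *light* if it has at most $5K/s$ nonzero labels. The cuts are disjoint. So if $\eta$ has at most $K$ nonzero labels, some cut in $H$ is light.

*Inclusion–exclusion.* We define an integer $\chi_X(\eta)$ that depends only on the edges inside $X$. For a single site put $\chi_X=1$. Otherwise put
$$\chi_X(\eta)=\sum_{\emptyset\ne J\subseteq H}(-1)^{|J|+1}\,\mathbf 1[\text{all cuts in }J\text{ are light}]\prod_{X'}\chi_{X'}(\eta),$$
where $X'$ runs over the slabs into which the cuts in $J$ divide $X$.

If $\eta$ has at most $K$ nonzero labels, then $\chi_X(\eta)=1$. Indeed, all $\chi_{X'}(\eta)$ equal $1$ by induction, and the remaining alternating sum runs over the nonempty subsets of a nonempty set.

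For a labelling $\beta$ of the edges leaving $X$, put
$$F(X;\beta)=\sum_{\eta\text{ inside }X}\chi_X(\eta)\prod_{x\in X}T_x(\eta,\beta).$$
By the hypothesis on the $T_x$, $F(\Lambda;\emptyset)$ is the value of the network.

*Recursion.* Let $F_{ij}(\alpha',\alpha)$ denote $F$ for the slab between cuts $i$ and $j$, with labels $\alpha',\alpha$ on these cuts and the other boundary labels taken from $\beta$. Positions $0$ and $s$ denote the end faces, whose labels also come from $\beta$. For $j\in H$ in increasing order, and for light $\alpha$, compute
$$E_j(\alpha)=F_{0j}(\alpha)-\sum_{i\in H,\ i<j}\ \sum_{\alpha'\text{ light}}E_i(\alpha')F_{ij}(\alpha',\alpha).$$
Expanding this recurrence produces each $J$ with maximum $j$ exactly once, with sign $(-1)^{|J|+1}$. Once the labels on the cuts in $J$ are fixed, the sums inside the slabs factor. Thus
$$F(X;\beta)=\sum_{j\in H}\sum_{\alpha\text{ light}}E_j(\alpha)F_{js}(\alpha).$$
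Let $W(s)$ be the maximum number of light labellings of a cut. This step uses $O(s^2W(s)^2)$ recursive calls and ring operations.

*Cost.* Put $\kappa=K^{1/d}$ and $u=s/\kappa$. A cut has at most $s^{d-1}$ edges. For $u\le1$ this gives
$$\log W(s)\le\kappa^{d-1}u^{d-1}\log Q'.$$
For $u\ge1$, use the bound $W(s)\le\theta^{-5K/s}(1+Q'\theta)^{s^{d-1}}$, valid for $0<\theta\le1$. Taking $\theta=u^{-d}$ gives
$$\log W(s)\le\kappa^{d-1}\,\frac{5d\log u+Q'}{u}.$$
In both cases $\log W(s)\le C\kappa^{d-1}\min(u,u^{-1/2})$.

Along any branch of the recursion, the successive values of $s$ at which a given direction is cut decrease by a factor of at least $3/2$. So the branch has length $O(\log\ell)$, and $\sum\min(u,u^{-1/2})=O(1)$ along it. The product of the branching numbers along any branch is therefore $\exp(O(\kappa^{d-1}+\log^2\ell))$. This bounds the number of leaves and, up to factors polynomial in $\ell$, the total work. ∎

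## 4. Proof of Theorem 2

We first reduce to small windows, as in the finite lattice method [dNE].

Suppose $\Xi_U=\sum_{S\subseteq U}a(S)$, where $a(\emptyset)=1$, $a(S)\in z^{|S|}\mathbb Q[z]$, and $a$ is multiplicative over connected components. In our case $a(S)=z^{|S|}\mathbb E\prod_{x\in S}f_x$. Write
$$\mathcal L(U)=\log\Xi_U \bmod z^{k+1}.$$
For $\theta\in\{0,1\}^d$ let $I_\theta=\prod_i\{0,\dots,2\rho k-\theta_i\}$.

**Lemma 9.** We have $\mathcal L(U)=\sum_{\Gamma\subseteq U}\varphi(\Gamma)$, where $\varphi(\Gamma)$ does not depend on $U$ and vanishes unless $\Gamma$ is connected and $1\le|\Gamma|\le k$. Consequently
$$\mathcal L(V)=\sum_{y\in\mathbb Z^d}\sum_{\theta\in\{0,1\}^d}(-1)^{|\theta|}\mathcal L\big(V\cap(y+I_\theta)\big).\tag{5}$$

*Proof.* Multiply $a(S)$ by $\prod_{x\in S}t_x$, with new variables $t_x$. Let $\varphi(\Gamma)$ be the sum, evaluated at $t=1$, of those monomials of the truncated logarithm whose $t$-variables are exactly those indexed by $\Gamma$. There are no such monomials if $|\Gamma|>k$.

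Setting $t_x=0$ outside $\Gamma$ shows that $\varphi(\Gamma)$ does not depend on $U$. If $\Gamma$ is disconnected, the resulting polynomial factors over its components. No monomial of its logarithm then involves all of $\Gamma$.

A contributing $\Gamma$ has extent $e_i<2\rho k$ in direction $i$. It lies in exactly $\prod_i(2\rho k-\theta_i-e_i+1)$ translates of $I_\theta$. The alternating sum of these numbers is $1$, which proves (5). ∎

Take $k=\lceil\log_2(2N/\varepsilon)\rceil$. By Lemma 7 and Cauchy's estimate, the $j$th Taylor coefficient of $\log\Xi_V$ has modulus at most $N2^{-j}$. Thus $\mathcal L(V)$, evaluated at $z=1$, is within $\varepsilon/2$ of $\log\Xi_V(1)$.

Only $O(Nk^d)$ windows in (5) meet $V$. It remains to compute $\Xi_U\bmod z^{k+1}$ for a set $U$ of diameter $O(k)$.

Take a box of side $O(k)$ containing $U+B(0,\rho)$, with dummy variables $\omega_y$ at sites outside $V$. For each $x\in U$ and $y\in B(x,\rho)\setminus\{x\}$, fix a shortest lattice path from $y$ to $x$, called a *wire*. Each edge lies on $O(1)$ wires. Its label lists a value in $\{0\}\cup[Q]$ for each of them, and the all-zero list is the label $0$.

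Define $T_x$ as the average over $\omega_x\in[Q]$ of the product of three terms:

1. the indicator that each wire passing through $x$ has the same value on both sides;
2. the indicator that each wire starting at $x$ carries $0$ or $\omega_x$;
3. for $x\in U$, a weight equal to $1$ if all wires ending at $x$ carry $0$, equal to $zf_x$ evaluated on $\omega_x$ and their values if none carries $0$, and equal to $0$ otherwise.

For fixed $\omega$, the surviving labellings correspond to the subsets $S\subseteq U$ of sites whose incoming wires are nonzero. So the value of the network is $\Xi_U(z)$.

The labelling for $S$ has $O(|S|)$ nonzero labels, and its weight is divisible by $z^{|S|}$. Lemma 8 therefore applies over $\mathbb Q[z]/(z^{k+1})$ with $K=O(k)$ and $\ell=O(k)$. It uses $\exp(O(k^{1-1/d}))$ operations.

To bound bit lengths, clear the denominators of each $T_x$. Every intermediate quantity is then a signed sum of at most $\exp(k^{O(1)})$ products of $k^{O(1)}$ table entries, so it has $(kh)^{O(1)}$ bits. The same holds for the truncated logarithms.

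Finally, add the numbers $\log c_x$ and the terms of (5) at $z=1$, each rounded to $O(k)$ binary places. By (1), the result is within $\varepsilon$ of $\log Z$. ∎

## 5. Proof of Theorem 1

Order $\Lambda$ lexicographically, and assign each factor to the first site of $\Lambda$ on which it depends. The sequential cavity identity of [GK] reads
$$\log Z_\Lambda=\sum_{v\in\Lambda}\Big[\log w_v(\sigma^*)-\log\mu\big(\sigma_v=\sigma_v^*\mid\sigma_{<v}=\sigma^*_{<v}\big)\Big].$$
For $r\ge r_0$, let $\psi_r(v,\Lambda)$ be the term in brackets with all spins outside $B(v,r)$ also pinned to $\sigma^*$. Lemma 5(a) gives
$$\log Z_\Lambda=\sum_v\psi_r(v,\Lambda)+O(|\Lambda|e^{-\gamma r}).\tag{6}$$

The number $\psi_r(v,\Lambda)$ depends only on the *types* of the coordinates $v_i$. The type of $v_i$ consists of $v_i\bmod p$ and the distances from $v_i$ to the two ends of $[0,L_i)$, truncated at $r+R$. In particular, (6) implies that the limit $P$ exists.

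For multiples $L_i$ of $p$ with $L_i\ge2(r+R)$, the number of coordinates of each type is an affine function of $L_i$. On such boxes the sum in (6) is therefore a multi-affine polynomial $M_r(L_1,\dots,L_d)$.

Let $L$ be the least multiple of $p$ that is at least $2(r+R+1)$. By (6), $M_r$ and $M_{r+1}$ differ by $O(r^de^{-\gamma r})$ on $\{L,L+p\}^d$. By interpolation, their coefficients differ by $O(r^{2d}e^{-\gamma r})$. Hence $M_r$ converges to a polynomial $M$, with coefficient error $O(r^{2d}e^{-\gamma r})$. Taking $r=\lfloor\frac12\min_iL_i\rfloor-R$ in (6) proves the expansion.

To compute $M$, take $r=Cn$ for a large constant $C$. Use Theorem 2 to compute $\log Z_\Lambda$ to within $e^{-\gamma r}$ for the $2^d$ boxes with sides in $\{L,L+p\}$, and interpolate. These boxes have $O(n^d)$ sites, so the time is $\exp(O(n^{1-1/d}))\,h^{O(1)}$. ∎

**Remark.** The positive weights may also be fixed polynomial-time computable reals. Round them to relative error $2^{-C'n}$, with $C'$ large. On the boxes used, all conditional probabilities change by a factor $1+O(n^d2^{-C'n})$. These boxes have diameter $O(n)$, so they remain $(A+1,\gamma,b/2)$-mixing.

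## 6. Proof of Theorem 3

Let $a(S)$ be the total weight of the configurations whose set of nonzero spins is exactly $S$. With $\rho=\max(R,1)$, this satisfies the hypotheses of Lemma 9. Modulo $z^{k+1}$, the formal pressure is the sum of $\varphi(\Gamma)$ over translation classes. The count in the proof of Lemma 9 then gives
$$P(z)\equiv\sum_\theta(-1)^{|\theta|}\mathcal L(I_\theta)\pmod{z^{k+1}}.$$

Represent $Z_{I_\theta}(z)$ as a network in which wires carry each spin to the factors that read it. A configuration with $j$ nonzero spins has $O(j)$ nonzero labels and weight divisible by $z^j$. Lemma 8 proves the first assertion.

For the second, use [Ba, Lemma 2.2.3]. For any complex neighbourhood of $[0,1]$, it gives a polynomial $\phi$ with $\phi(0)=0$ and $\phi(1)=1$ that maps a closed disc of radius greater than $1$ into that neighbourhood. By a small perturbation we may take its coefficients rational.

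For a suitable such $\phi$, the Taylor series of $P(z_0\phi(t))$ converges geometrically at $t=1$. It suffices to sum $O(n)$ terms, and these are determined by the first $O(n)$ coefficients of $P$. ∎

**The Ising model.** Consider the ferromagnetic model with rational Boltzmann weights.

* In a nonzero field, let $0$ be the spin favoured by the field, and let $z<1$ be the relative activity of the other spin. By the Lee–Yang theorem, $P$ is holomorphic in $|z|<1$ at every temperature [FV, Ch. 3].
* In zero field, let the spin at $x$ record which of the edges $(x,x+e_i)$ are unsatisfied. Give each unsatisfied edge weight $z=e^{-2\beta}$, and require an even number of them around each plaquette. This lattice gas is the Ising model with plus boundary conditions. Its pressure is holomorphic near $z=0$ by the contour expansion [FV, Ch. 5].

So Theorem 3 applies in every nonzero field, and also in the phase coexistence regime at sufficiently low temperature.

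## 7. Proof of Theorem 4

We use two classical facts. Put $D=d-1$.

*Weak interactions mix.* For fixed $d,q,R$, systems whose factors are all sufficiently close to $1$ satisfy Dobrushin's condition. They are therefore mixing with uniform constants [Ge, Ch. 8].

*Routing* [AB]. Every permutation of $[s]^D$ can be carried out in $(2D-1)s$ rounds of disjoint swaps of neighbouring sites. For $D=1$ this is odd–even transposition sort. In general, König's edge-colouring theorem factors the permutation into three, acting within lines, within the transverse hyperplanes, and within lines again. One then uses induction on $D$.

We order each layer $[s]^D$ along the usual snake-shaped Hamiltonian path.

### 7.1 Part (a)

Under ETH, satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in time $2^{o(m)}$ [IPZ]. Given such a formula, take $s=\lceil(3m)^{1/D}\rceil$. Put a Boolean spin at each of the $N=O(s^d)$ sites of $[s]^D\times\{0,\dots,(2D-1)s\}$.

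List the occurrences of variables clause by clause in the bottom layer, and variable by variable in the top layer. Route one list to the other, using one round per layer. Impose these constraints, all of range at most $2$:

* values are preserved along routes;
* each clause is satisfied in the bottom layer;
* consecutive occurrences of the same variable agree in the top layer.

They can all be satisfied if and only if the formula is satisfiable. Assign each constraint to one of its sites, and let $C_x$ be the indicator that all constraints assigned to $x$ hold. Put
$$Z(\lambda)=\sum_\sigma\prod_x\big(1+\lambda C_x(\sigma)\big).$$
For a small rational constant $\lambda_0\le1$, these systems are uniformly mixing for $0\le\lambda\le\lambda_0$, and $Z(\lambda)\le4^N$.

The coefficient of $\lambda^N$ counts the solutions of the constraints. It equals
$$\frac{(N/\lambda_0)^N}{N!}\sum_{j=0}^N(-1)^{N-j}\binom Nj Z(j\lambda_0/N).$$
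This formula amplifies errors by at most $(2e/\lambda_0)^N$. So $N+1$ evaluations of $\log Z$, with $\varepsilon=2^{-CN}$ and $h=O(\log N)$, decide satisfiability. Since $(\log(N/\varepsilon))^{1-1/d}=O(s^{d-1})=O(m)$, part (a) follows. ∎

### 7.2 Part (b)

Encode a binary string $x$ of length $m$ as the integer $t=\Theta(2^m)$ with binary expansion $1x$. A language in $\mathrm{NTIME}(2^m)$ becomes a set $Y$ of integers such that a nondeterministic multitape machine accepts $\{1^t:t\in Y\}$ in time $O(t)$.

We construct a fixed three-parameter family of uniformly strongly mixing lattice models with the following property. Membership of $t$ in $Y$ can be decided in time $t^{O(1)}$ from $t^{O(1)}$ values of the free energy, at parameters of $O(\log t)$ bits, each given to
$$n=t^{d/(d-1)}(\log t)^{O(1)}\tag{7}$$
bits. Both assertions of (b) follow, the second by padding.

As in [GI], we encode computations by tilings. A *tile* is a unit cube with coloured faces, one colour being *blank*. An *assembly* is a nonempty finite set of tiles at distinct lattice sites, connected through nonblank faces, in which every nonblank face meets a face of the same colour.

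**Lemma 10.** There is a finite tile set, with some tiles designated as *roots* and some as *marked*, such that:

1. every assembly has exactly one root;
2. if an assembly has $t$ marked tiles, then $t\in Y$;
3. if $t\in Y$, some assembly with $t$ marked tiles has at most $t^{d/(d-1)}(\log t)^{O(1)}$ tiles.

*Proof.* We first certify $t\in Y$ by an array of short words, and then simulate the array by tiles.

*The array.* Let the machine idle after accepting, so that a run has exactly $s^D$ steps, with $t\le s^D=O(t)$. The *record* of step $j$ consists of $j$, the head positions, and the transition used.

Consider an array of shape $[s]^D\times\{0,\dots,(2D-1)s\}$. Each cell holds a word containing a mark bit, $s$, $t$, and the cell's coordinates. For each tape, the word also contains an incoming record, an outgoing record, and an optional swap partner among the cell's neighbours in its layer. We require the following.

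* The values $s,t$ agree between neighbours, and $t\le s^D$. The coordinates and the shape are correct. Exactly the first $t$ cells of the bottom layer are marked.
* In the $j$th bottom cell, all incoming records coincide and have index $j$. States and head positions follow from the preceding record. The first record has the initial state and positions, and the last has the accepting state.
* For each tape, partners are mutual and exchange their records, while other cells keep theirs. Outgoing records are the incoming records of the next layer.
* For each tape, its outgoing records in the top layer are sorted by head position on that tape, and then by index. Each reads the symbol written by the preceding record if their positions agree. Otherwise it reads the symbol initially at that position on input $1^t$.

These are polynomial-time tests on the words of a cell and its $2d$ nearest neighbours. If they all hold, the bottom layer describes an accepting run. Conversely, by routing, an accepting run yields such an array with words of length $O(\log t)$.

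*The tiles.* We replace each cell by a block, using the standard macro-tile construction (see [DRS]).

Each tile carries flags saying which of its faces are blank. The flags for directions $\pm e_i$ are copied across nonblank faces in all other directions. This forces every assembly to be a box. Indeed, walking in negative directions reaches a corner, and induction on the distance from that corner fills in the box spanned by its $d$ rays. The lowest corner is the root.

A second family of flags, copied in the same way, divides the box into a product of blocks. In each block, a signal runs from the lowest corner in direction $(1,\dots,1)$ and must end at the highest corner. Hence all blocks are cubes, necessarily of the same side.

Each block stores its own word and copies of its $2d$ neighbours' words, padded to the side length. A missing neighbour is represented by the empty word. Every word is stored twice: once as a function of the first local coordinate alone, and once as a function of the second alone. The two versions are compared on the diagonal. At least one version is constant in the direction of any given neighbour, so the copies can be checked across the common face.

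One two-dimensional face of each block holds the space–time diagram of a fixed deterministic one-tape machine. It starts from the stored words, performs the tests above, and must accept within that face. The lowest corner of a block is a marked tile exactly when the first letter of its word, the mark bit, is $1$. No other tile is marked.

These are finite-range rules over a finite alphabet. They become face-matching rules when each tile records the pattern in its neighbourhood within the box. Every assembly thus encodes a valid array. For $t\in Y$, blocks of side $(\log t)^{O(1)}$ suffice, and there are $O(s^d)=O(t^{d/(d-1)})$ blocks. ∎

**From tiles to a weak interaction.** Identify the colours with elements of $(\mathbb Z/2)^c$, with blank equal to $0$. Put a variable $\omega_e\in(\mathbb Z/2)^c$ on each lattice edge. The spin at $x$ consists of the variables on the $d$ edges $(x,x+e_i)$, so $q=2^{cd}$. Define
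$$w_x=1+\lambda\sum_{\text{tiles }\tau}u^{\mathbf 1[\tau\text{ root}]}\,v^{\mathbf 1[\tau\text{ marked}]}\prod_{e\ni x}(-1)^{\langle\tau_e,\omega_e\rangle},$$
where $\tau_e$ is the colour of the face of $\tau$ crossed by $e$.

Let $|u|,|v|\le1$ and $|\lambda|\le\lambda_0$, for a small rational constant $\lambda_0$. For real parameters these models are uniformly strongly mixing.

By orthogonality of characters, $\mathbb E\prod_{x\in\Lambda}w_x$ is the generating function of families of disjoint assemblies in $\Lambda$. An assembly with $j$ tiles and $t$ marks has weight $\lambda^juv^t$.

By Lemma 7, $|\Lambda|^{-1}\log\mathbb E\prod_{x\in\Lambda}w_x$ is holomorphic and bounded by $1$ on the complex polydisc of parameters. For real parameters it converges to $P-\log q$. By Vitali's theorem it converges locally uniformly to a holomorphic function $\Phi$ with $|\Phi|\le1$.

Only single assemblies contribute to the part of the logarithm that is linear in $u$. Hence the coefficient of $\lambda^juv^t$ in $\Phi$ is the number of assemblies, up to translation, with $j$ tiles and $t$ marks. By Lemma 10, $t\in Y$ if and only if one of these integers with $j\le t^{d/(d-1)}(\log t)^{O(1)}$ is nonzero.

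**Lemma 11.** Let $g$ be holomorphic and bounded by $1$ on the unit polydisc in $\mathbb C^3$. Its Taylor coefficients of total degree at most $k$ can be found to within $1/4$, in time $k^{O(1)}$, from $O(k^3)$ values of $g$. The values are needed to $O(k)$ bits, at real rational points of $O(\log k)$ bits.

*Proof.* Let $J=2k$, and let $\eta\le1/6$ be a small positive rational constant. All Taylor coefficients have modulus at most $1$. So on the grid $\{0,\eta/J,\dots,\eta\}^3$, the function $g$ differs from its Taylor polynomial of total degree $J$ by at most
$$\sum_{i>J}(3\eta)^i\le(3\eta)^J.$$
Evaluate $g$ on this grid to within $(3\eta)^J$, and interpolate.

For the nodes $0,1/J,\dots,1$, the absolute values of the coefficients of all Lagrange basis polynomials sum to at most
$$\sum_{i=0}^J\frac{(2J)^J}{i!\,(J-i)!}\le(4e)^J.$$
The error in a coefficient of total degree at most $k$ is therefore at most
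$$(4e)^{3J}\eta^{-k}\cdot2(3\eta)^J=2\big(9(4e)^6\eta\big)^k.$$
This is less than $1/4$ when $\eta$ is small enough. ∎

Apply Lemma 11 to $g(x,u,v)=\Phi(\lambda_0x,u,v)$ with $k=t^{d/(d-1)}(\log t)^{O(1)}$. Rounding recovers the integer coefficients above, and so decides whether $t\in Y$ at the precision (7). This proves part (b). ∎
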